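\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand*{\myblock}[1]{\subparagraph{#1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sIn}[1]{\mathrm{in}_{#1}}
\newcommand{\sOut}[1]{\mathrm{out}_{#1}}
\newcommand{\calP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Range products for automata: regular expressions have\\ linear-size $\eps$-free NFAs over every fixed alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular expression of size $n$ has a nondeterministic finite automaton (NFA) with $O(n)$ transitions if $\eps$-transitions are allowed.
Without them, the worst case over large alphabets is $\Theta(n\log^2 n)$.
Over a fixed alphabet, the best known bound has been $n2^{O(\log^* n)}$ [Schnitger, 2006], leaving open whether linear size is possible even for two letters.
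We prove that it is.
More generally, every expression of size $n$ over $k\ge 2$ letters has an $\eps$-free NFA with $O(n\sqrt{k}\log k)$ transitions.
The construction treats paths in the syntax tree as range-product queries and uses the letters around a path to pay for the few steps that answer its query.
We also show that $\Omega(n\sqrt{k}/\log k)$ transitions can be necessary for $k\le\log^2 n$.
Together with the known bound $O(n\log n\log k)$, our results determine the worst case for every alphabet size: it is $n\min\{\sqrt{k},\log n\}$, up to a factor $O(\log k)$ in either direction.
\end{abstract}

\section{Introduction}

Regular expressions and finite automata are the two standard descriptions of regular languages.
The former are convenient to write and the latter to execute, so the conversion between them is a basic step in pattern matching, lexical analysis and verification.

Thompson's construction~\cite{Thompson} turns an expression of size $n$ into an automaton with $O(n)$ transitions, many of which read no letter.
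Removing these $\eps$-transitions in the usual way, or using Glushkov's construction~\cite{Glushkov}, can produce $\Theta(n^2)$ transitions.
In 1997, Hromkovi\v{c}, Seibert and Wilke~\cite{HSW} showed that $O(n\log^2 n)$ transitions suffice for an $\eps$-free nondeterministic finite automaton (NFA).
Schnitger~\cite{Schnitger} later proved a matching lower bound.

That lower bound needs an alphabet of size $n^{\Omega(1)}$.
For a fixed alphabet, Geffert~\cite{Geffert} reduced the upper bound to $O(n\log n)$, and Schnitger reduced it to $n2^{O(\log^* n)}$.
No superlinear lower bound was found.

Two questions were thus left open.
Does every regular expression over a fixed alphabet have an $\eps$-free NFA of linear size?
And how does the cost of the conversion grow between constant and polynomial alphabets?

\myblock{Contributions}
Our starting point is the work of Shibata, Nakashima, Yamaguchi and Inenaga on LZ-Begin-End factorizations~\cite{LZBE}.
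There, a factor refers to a range of earlier factors, and writing out all ranges gives a grammar of quadratic size.
They read the references as \emph{range-product queries} and answer them with one shared circuit, which reduces the overhead to an inverse-Ackermann factor.
Conversely, they extract such a circuit from any grammar for a suitable string, so that the lower bound of Chazelle and Rosenberg~\cite{CR} applies.

We use this principle, in both directions, for the removal of $\eps$-transitions.
The ranges are now paths in the syntax tree.
Let $k\ge2$ be the alphabet size and let $\mu=\min\{\sqrt{k},\log n\}$.
We obtain the following results.
\begin{enumerate}
\item Over every fixed alphabet, an expression of size $n$ has an $\eps$-free NFA with $O(n)$ transitions. This answers the first question.
\item For arbitrary $k$, the construction gives $O(n\mu\log k)$ transitions. This improves on $O(n\log n\log k)$ whenever $k\in o(\log^2 n)$.
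\item Some expressions require $\Omega(n\mu/\log(2\mu))$ transitions, and $\Omega(n\log n)$ transitions once $k\ge\log^3 n$. This answers the second question up to factors logarithmic in $k$.
\end{enumerate}

Range products alone do not give the first result.
An $\eps$-free automaton must read a letter at every step through the circuit, and range-product circuits have superlinear size.
We handle the first difficulty by letting the automaton run a bounded number of letters ahead of or behind its input.
We handle the second by using the fact that, over a small alphabet, small parts of a large expression must repeat.

\myblock{Related Works}
The closest work is that of Schnitger~\cite{Schnitger}.
It gives the upper bounds $O(n\log n\log k)$ and $nk^{O(\log^* n)}$, and the lower bound $\Omega(n\log^2 k)$ for $k\le n$.
The latter strengthens bounds of~\cite{HSW} and of Lifshits~\cite{Lifshits}.
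We know of no later improvement; see~\cite{GH} for a survey.
Our lower bound is asymptotically larger whenever $k$ is unbounded and $\log k\in o(\sqrt{\log n})$.
For automata that do not come from expressions, removing $\eps$-transitions has superlinear cost even over two letters~\cite{HS}.

Several of our tools are known.
Lemma~\ref{lem:base} is the separator construction of~\cite{HSW} with Schnitger's size bound, and we reprove it to obtain one additional estimate.
Storing input letters in states is a standard device for small alphabets; compare~\cite{Geffert,Schnitger}.
Range products on trees with a bounded number of factors were developed in~\cite{AS,BTS,Chazelle}, and the tree partition is in the style of Frederickson~\cite{Frederickson}.
Tabulating all subsets of a small block, or all small subproblems, goes back to~\cite{ADKF,Lupanov}.
The last step of our lower bound is Hansel's covering argument~\cite{Hansel}.

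\section{Preliminaries}

Let $\Sigma$ be an alphabet of $k\ge2$ letters; a unary alphabet can be padded with an unused letter.
Logarithms are to base two.
A \emph{regular expression} is built from letters, $\eps$ and $\emptyset$ by union ($+$), concatenation and star.
Its \emph{size} is the number of nodes of its syntax tree, and $L(E)$ denotes the language of an expression $E$.

A \emph{word graph} $G$ is a finite directed multigraph whose edges are labeled by words.
We write $L_G(x,y)$ for the set of labels of walks from $x$ to $y$, including the empty walk when $x=y$.
A \emph{letter graph} is a word graph in which every label is a single letter, and $|G|$ is its number of edges.
An \emph{NFA} is a letter graph with an initial state and a set of final states, so all NFAs below are $\eps$-free.
For $n\ge2$, let $T(n,k)$ be the least $t$ such that every expression of size at most $n$ over $\Sigma$ has an equivalent NFA with at most $t$ transitions.

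The \emph{Thompson graph} of $E$ has two states $\sIn v$ and $\sOut v$ for each node $v$ of the syntax tree.
Each node \emph{owns} the following edges, labeled $\eps$ unless stated otherwise.
\begin{itemize}
\item A leaf $v$ with symbol $a\in\Sigma\cup\{\eps\}$ owns $\sIn v\to\sOut v$, labeled $a$. A leaf $\emptyset$ owns no edge.
\item A union $v$ with children $l,r$ owns $\sIn v\to\sIn l$, $\sIn v\to\sIn r$, $\sOut l\to\sOut v$ and $\sOut r\to\sOut v$.
\item A concatenation $v$ with children $l,r$ owns $\sIn v\to\sIn l$, $\sOut l\to\sIn r$ and $\sOut r\to\sOut v$.
\item A star $v$ with child $l$ owns $\sIn v\to\sIn l$, $\sOut l\to\sIn l$, $\sOut l\to\sOut v$ and $\sIn v\to\sOut v$.
\end{itemize}
If $v$ is the root, the labels of the walks from $\sIn v$ to $\sOut v$ form exactly $L(E)$.

\section{Pieces of a Regular Expression}

This section describes how we cut an expression into parts and gives the automaton used for the smallest parts.

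A \emph{hole} of a set $X$ of syntax-tree nodes is a node outside $X$ whose parent is in $X$.
A \emph{piece} is a nonempty connected set of nodes with at most two holes.
In particular, the whole tree and each single node are pieces.
The \emph{graph of $X$} consists of the states of its nodes and holes, together with the edges owned by its nodes.
We write $L_X(x,y)$ for the languages of this graph.
The \emph{ports} of $X$ are the states of its root and of its holes, so there are at most six.

Two pieces have the same \emph{type} if they are equal as ordered labeled trees with holes.
Their graphs are then isomorphic, with corresponding ports.
A type is determined by its list of symbols in preorder, so there are at most $(k+7)^{s+2}$ types with at most $s$ nodes.

If $X$ is partitioned into pieces $X_1,\dots,X_m$, contracting each part gives a rooted binary tree on $\{1,\dots,m\}$, which we call the \emph{tree of parts}.

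\begin{lemma}\label{lem:sep}
Let a piece $X$ be partitioned into pieces $X_1,\dots,X_m$.
\begin{enumerate}
\item If a state in the graph of $X_i$ is a port of $X$, or also lies in the graph of another part, then it is a port of $X_i$.
\item If $c$ lies on the path from $i$ to $j$ in the tree of parts, then every walk in the graph of $X$ from a port of $X_i$ to a port of $X_j$ visits a port of $X_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The states of a node $v$ occur only in the parts containing $v$ and its parent.
If these are different parts, they are adjacent, and $v$ is the root of one and a hole of the other.
The root of $X$ is the root of its part, and a hole of $X$ is a hole of the part containing its parent.
This proves the first claim.

The second claim is trivial for $c\in\{i,j\}$.
Otherwise, list $i$, the parts owning the successive edges of the walk, and $j$.
Consecutive parts in this list share a state, so they are equal or adjacent.
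The list therefore enters $c$, and it does so at a port of $X_c$.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $1\le s\le z$.
In a rooted binary tree with $z$ nodes, one can mark $O(z/s)$ nodes, including up to two prescribed ones, so that each component of unmarked nodes has at most $s$ nodes and at most one marked child.
Consequently, a piece with $z$ nodes can be partitioned into $O(z/s)$ pieces with at most $s$ nodes each.
\end{lemma}
\begin{proof}
Going bottom-up, mark a node if more than $s$ nodes are reachable from it downwards without entering a marked node.
This marks at most $z/s$ nodes and leaves components of size at most $s$.
Mark the prescribed nodes, and close the marked set under lowest common ancestors, which at most doubles its size.
No component has two marked children, because it would contain their lowest common ancestor.

For a piece, prescribe the parents of its holes.
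Take each marked node and each unmarked component as a part.
All parts are pieces, and there are $O(z/s)$ of them because the tree is binary.
\end{proof}

Call a word \emph{long} if it has at least six letters, and \emph{short} otherwise.

\begin{definition}
A letter graph $N$ \emph{realizes} a piece $X$ if its vertices include the ports of $X$ and, for all ports $p,q$, the language $L_N(p,q)$ is contained in $L_X(p,q)$ and contains every long word of $L_X(p,q)$.
\end{definition}

For a set $F$ of edges $(x,a,y)$, let $\omega(F)$ be the number of distinct pairs $(a,y)$ plus the number of distinct pairs $(x,a)$ occurring in $F$.
Always $\omega(F)\le2|F|$, but $\omega(F)$ can be much smaller.
We write $\omega(N)$ when $F$ is the whole edge set of $N$.

\begin{lemma}[cf.~\cite{HSW,Schnitger}]\label{lem:base}
A piece $X$ with $z$ nodes is realized by a letter graph $N$ with $|N|\in O(z\log(2z)\log k)$ and $\omega(N)\in O(z\log k)$.
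Moreover, $L_N(p,q)$ contains every nonempty word of $L_X(p,q)$ for all ports $p,q$.
\end{lemma}
\begin{proof}
Take a centroid decomposition of $X$.
Each node $v$ is the centroid of one connected \emph{region} $C_v$.
Intersecting regions are nested, and a proper subregion has at most half the size.
Let $B_v$ be the set of ports of the piece $\{v\}$, with the ports of $X$ added if $C_v=X$.
Then $|B_v|\le12$.
We put the edge $(x,a,y)$ in $N$ if $a\in L_X(x,y)$ and there are nodes $v,v'$ such that $x\in B_v$, $y\in B_{v'}$, and $C_v\cap C_{v'}$ contains a leaf with letter $a$.
Clearly $L_N(p,q)\subseteq L_X(p,q)$.

Consider a walk from $p$ to $q$ that reads $a_1\cdots a_t$, where $t\ge1$, at the leaves $l_1,\dots,l_t$.
For $1\le i<t$, let $v_i$ be the centroid of the smallest region containing $l_i$ and $l_{i+1}$.
It lies on the tree path between them.
By Lemma~\ref{lem:sep}, applied to the partition into single nodes, the walk visits some $x_i\in B_{v_i}$ between reading $a_i$ and $a_{i+1}$.
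Let $v_0=v_t$ be the centroid of $X$, and put $x_0=p$ and $x_t=q$.
Then $l_i\in C_{v_{i-1}}\cap C_{v_i}$, so each $(x_{i-1},a_i,x_i)$ is an edge of $N$.

Regions with sizes in $[2^j,2^{j+1})$ are disjoint.
Hence the number $K$ of pairs $(v,a)$ such that $a$ occurs in $C_v$ satisfies
\[
K\le\sum_{j\ge0}\frac{z}{2^j}\min\{k,2^{j+1}\}\in O(z\log k).
\]
We have $\omega(N)\le24K$.
Up to a constant number of choices, an edge is determined by its letter, the smaller of its two regions, and one of the at most $\log(2z)$ regions containing that one.
Thus $|N|\in O(K\log(2z))$.
\end{proof}

\section{Automata of Linear Size}

Our main result is the following.

\begin{theorem}\label{thm:upper}
For all $n,k\ge2$, we have $T(n,k)\in O(n\min\{\sqrt k,\log n\}\log k)$, with an absolute constant.
In particular, $T(n,k)\in O(n)$ for every fixed $k$.
\end{theorem}

The proof alternates two operations.
\emph{Trimming} takes a graph realizing a piece and detaches the first and last $b$ letters of each long word, where $b\in\{1,2\}$.
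\emph{Composition} joins the trimmed graphs of the parts of a larger piece.
Between two of these graphs, at least $2b$ letters are available, and they pay for the $b+1$ steps of a range-product query.
Trimming would multiply the size by a constant at every level of the recursion.
To prevent this, composition sends the beginning and the end of each word through a small set of edges, and trimming pays only for that set.

\subsection{Building Blocks of the Automaton}

\subsubsection{Range Products on Trees}

We need a small family of paths in a tree such that every path is a product of $b+1$ members of the family.
The bounds are known~\cite{AS,BTS,Chazelle}, and we include the short proof of the two cases we use.
Put $\lambda_1(m)=\log(2m)$ and $\lambda_2(m)=\log\log(4m)$.

\begin{lemma}\label{lem:range}
Let $b\in\{1,2\}$.
Every rooted binary tree with $m$ nodes has a set $\calP$ of $O(m\lambda_b(m))$ ordered pairs of nodes, including all pairs $(i,i)$, with the following property.
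For all nodes $i,j$, there are nodes $i=i_0,i_1,\dots,i_{b+1}=j$, lying in this order on the path from $i$ to $j$ and not necessarily distinct, such that every $(i_{t-1},i_t)$ is in $\calP$.
\end{lemma}
\begin{proof}
We add every pair in both directions, and we add all pairs $(i,i)$.
For $b=1$, pair each node with the centroid of each region containing it in a centroid decomposition.
The centroid of the smallest region containing $i$ and $j$ serves as $i_1$.

For $b=2$ and $m\ge2$, apply Lemma~\ref{lem:partition} with $s=\lfloor\sqrt m\rfloor$.
Add all pairs of marked nodes, pair each unmarked node with the at most two marked nodes adjacent to its component, and recurse on the components.
There are $O(\lambda_2(m))$ levels, each adding $O(m)$ pairs.
If the path from $i$ to $j$ contains a marked node, take its first and last marked nodes as $i_1$ and $i_2$.
Otherwise the path lies in one component and is handled recursively.
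\end{proof}

\subsubsection{Cores}

\begin{definition}
Let $b\in\{1,2\}$.
A \emph{$b$-core} of a piece $X$ is a letter graph $M$ on new vertices, together with \emph{entry edges} from ports of $X$ to $M$ and \emph{exit edges} from $M$ to ports of $X$, each labeled by a word of length $b$.
A \emph{traversal} consists of an entry edge, a walk in $M$, and an exit edge.
For all ports $p,q$, we require that
\begin{enumerate}
\item the label of every traversal from $p$ to $q$ is in $L_X(p,q)$, and
\item every long word of $L_X(p,q)$ labels such a traversal.
\end{enumerate}
The vertices of $M$ incident to entry or exit edges are its \emph{gates}.
\end{definition}

The size $|M|$ of a core counts only its letter edges.
The entry and exit edges will not appear in the final automaton.

We say that a set $F$ of edges of a graph $N$ realizing $X$ is a \emph{$b$-border} if, for all ports $p,q$, every long word of $L_X(p,q)$ labels a walk from $p$ to $q$ in $N$ whose $(b+1)$-th edge from the beginning and $(b+1)$-th edge from the end both lie in $F$.
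The set of all edges is always a $b$-border.

\begin{lemma}[Trimming]\label{lem:trim}
Let $N$ realize $X$ with $b$-border $F$, and let $\Sigma^b$ be partitioned into at most $r$ blocks of size at most $c$.
Then $X$ has a $b$-core of size at most $|N|+6r\,\omega(F)$ with at most $12r2^c$ gates.
\end{lemma}
\begin{proof}
Start with a fresh copy of $N$.
For each port $p$ and each nonempty subset $U$ of a block, create a gate $\langle p,U\rangle$, with an entry edge from $p$ for each $u\in U$.
For each port $p$ and each pair $(a,y)$ occurring in $F$, consider the set $\{u\in\Sigma^b : ua\in L_N(p,y)\}$.
For each nonempty intersection $U$ of this set with a block, add the edge $(\langle p,U\rangle,a,y)$.
Create separate gates for the exit edges symmetrically, using the pairs $(x,a)$ occurring in $F$ and the sets $\{u\in\Sigma^b: au\in L_N(x,q)\}$.
The stated bounds follow by counting.

A traversal from $p$ to $q$ has a label $uawa'u'$ with $ua\in L_N(p,y)$, $w\in L_N(y,x)$ and $a'u'\in L_N(x,q)$ for some $x,y$.
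Its label is therefore in $L_X(p,q)$.
Conversely, a long word has at least $2b+2$ letters.
The walk provided by the border splits it in this form, with $(a,y)$ and $(x,a')$ occurring in $F$, so the word labels a traversal.
\end{proof}

We use two partitions.
For $b=1$, we take $r=c=\lceil\sqrt k\rceil$.
For $b=2$, we take a single block.
The resulting numbers of gates are at most
\[
\gamma_1=12\lceil\sqrt k\rceil\,2^{\lceil\sqrt k\rceil}
\qquad\text{and}\qquad
\gamma_2=12\cdot2^{k^2},
\]
respectively, whatever the size of the piece.

\subsection{Our Automaton}

The next lemma is the main step of the construction.

\begin{lemma}[Composition]\label{lem:compose}
Let a piece $X$ be partitioned into pieces $X_1,\dots,X_m$.
Let $M_i$ be a $b$-core of $X_i$ with at most $\gamma$ gates, where $\gamma\ge1$ and parts of the same type have copies of the same core.
Let $W$ be the total size of these cores when each type is counted once.
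Then $X$ is realized by a graph $N$ whose edges are the letter edges of $M_1,\dots,M_m$ together with a set $F$, where $F$ is a $b$-border and
\[
|F|\in O\bigl(W+k^9\gamma^2m\lambda_b(m)\bigr).
\]
\end{lemma}
\begin{proof}
We first build a word graph $R$ that has the same languages as $X$, and then simulate enough of its walks by a letter graph.

\emph{The graph $R$.}
Take the graph of $X$ and attach every $M_i$ by its entry and exit edges.
For a port $\pi$ of a type $\tau$, write $\pi_i$ for the corresponding port of a part $X_i$ of that type.
For each type $\tau$ that occurs, each port $\pi$ of $\tau$, and each port $p$ of $X$, add two more copies of the letter graph of the core of $\tau$.
\begin{itemize}
\item The \emph{opening copy} receives the entry edges of $\pi$, redirected to start at $p$. For every part $X_i$ of type $\tau$ with $\eps\in L_X(p,\pi_i)$, it also receives copies of the exit edges of $M_i$, which end at ports of $X_i$.
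\item The \emph{closing copy} receives the exit edges of $\pi$, redirected to end at $p$. For every part $X_i$ of type $\tau$ with $\eps\in L_X(\pi_i,p)$, it also receives copies of the entry edges of $M_i$, which start at ports of $X_i$.
\end{itemize}
There are at most $72$ such copies per type.
A traversal of a core or of a copy can be replaced by a walk in the graph of $X$ with the same ends and label.
Hence $L_R(x,y)=L_X(x,y)$ for all states $x,y$ of the graph of $X$.

The \emph{terminals of $X_i$} are the ports of $X_i$, the ports of $X$, the gates of $M_i$, and the gates of all opening and closing copies of its type.
Each part has $O(\gamma)$ terminals.
Apply Lemma~\ref{lem:range} to the tree of parts to obtain $\calP$.
A \emph{jump} is a triple $(x,u,y)$ such that $u\in L_R(x,y)$, $|u|\le9$, and $x$ and $y$ are terminals of $X_i$ and $X_j$, respectively, for some $(i,j)\in\calP$.
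In particular, $(x,\eps,x)$ is a jump for every terminal $x$.

\emph{The graph $N$.}
We keep the vertices of $R$ and the letter edges of all cores and copies, and discard the other edges.
We then add vertices $\langle x,w,t,h\rangle$, where $x$ is a terminal, $w$ is a word with $1\le|w|\le9$, and $0\le t,h\le|w|$.
Such a vertex means that the automaton has guessed $w$, has read $t$ of its letters, and has made jumps spelling $h$ of them.
We identify $\langle x,w,0,0\rangle$ and $\langle x,w,|w|,|w|\rangle$ with $x$.
Whenever $t<|w|$, $h\le h'\le|w|$, and $(x,w[h+1..h'],y)$ is a jump, we add the \emph{auxiliary edge}
\[
\langle x,w,t,h\rangle\xrightarrow{\;w[t+1]\;}\langle y,w,t+1,h'\rangle.
\]
Let $F$ consist of the auxiliary edges and the letter edges of the opening and closing copies.
There are $O(\gamma^2|\calP|)$ choices of $(x,y)$ and $O(k^9)$ choices of $(w,t,h,h')$, which gives the bound on $|F|$.

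A walk that leaves a vertex of $R$ by an auxiliary edge next reaches a vertex of $R$ only when $t=h=|w|$.
At that point it has read $w$, and its jumps have also spelled $w$.
Therefore $L_N(p,q)\subseteq L_R(p,q)=L_X(p,q)$ for all ports $p,q$ of $X$.
In the other direction, padding with jumps $(y,\eps,y)$ gives the following fact.
\begin{quote}
$(*)$ If $1\le|w|\le9$ and a sequence of at most $|w|$ jumps leads from $x$ to $y$ and spells $w$, then $w$ labels a walk of auxiliary edges from $x$ to $y$.
\end{quote}

\emph{Choosing a walk in $R$.}
Take a walk in the graph of $X$ from a port $p$ to a port $q$ with a long label.
Split it into \emph{visits}, that is, maximal subwalks whose edges are owned by one part.
By Lemma~\ref{lem:sep}, each visit runs between ports of its part.
Replace every visit with a long label by a traversal of the corresponding core $M_i$.
If there is a long visit, make two further changes.
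If no letter is read before the first long visit, replace the walk up to the end of that visit by a traversal of an opening copy.
If no letter is read after the last long visit, use a closing copy in the same way, unless that visit has already been moved to an opening copy.

The resulting walk alternates between \emph{inner walks}, which use letter edges of a core or copy, and \emph{stretches}.
Each inner walk has at least $6-2b\ge2$ edges and is present in $N$.
Each stretch is a sequence of \emph{items}: possibly an exit edge, then short visits, then possibly an entry edge.
An item reads at most five letters, and both its ends are terminals of the part it came from.
Every stretch reads at least $b$ letters, and a stretch between two inner walks reads at least $2b\ge b+1$ letters.

\emph{Simulating the stretches.}
A stretch with exactly $b$ letters must begin at $p$ or end at $q$.
Since $p$ and $q$ are terminals of every part, this stretch is a single jump, and $(*)$ applies.
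Note that a redirected edge always forms such a stretch by itself.

Now consider a stretch with at least $b+1$ letters.
Group its items from left to right into \emph{chunks}, closing a chunk as soon as it has at least $b+1$ letters, and append any remaining items to the last chunk.
Each chunk has between $b+1$ and $2b+5\le9$ letters.
Let $X_i$ and $X_j$ be the parts of the first and last items of a chunk.
Apart from a possible exit edge at its start and entry edge at its end, the chunk is a walk in the graph of $X$ from a port of $X_i$ to a port of $X_j$.
Take $i=i_0,\dots,i_{b+1}=j$ from Lemma~\ref{lem:range}.
By successive applications of Lemma~\ref{lem:sep}, this walk visits ports of $X_{i_1},\dots,X_{i_b}$ in order.
Cutting at these ports expresses the chunk as $b+1$ jumps, so $(*)$ applies again.
Thus $N$ realizes $X$.

\emph{The border.}
If the first stretch has more than $b$ letters, the $(b+1)$-th edge of our walk in $N$ is auxiliary.
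Otherwise no letter precedes the first long visit, and that edge lies in an opening copy.
Likewise, the $(b+1)$-th edge from the end is auxiliary or lies in an opening or closing copy.
Hence $F$ is a $b$-border.
\end{proof}

It remains to choose the sizes of the parts.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\varphi=\sqrt k\log k$.
For a sufficiently large absolute integer constant $C$, let
\[
z_1=2^{C\lceil\sqrt k\rceil},\qquad z_2=2^{Ck^2},\qquad z_3=2^{z_2^2}.
\]
Then $k^{11}\gamma_1^2\le z_1$ and $k^9\gamma_2^2\le\sqrt{z_2}$.
We show in four stages that every piece with $z$ nodes is realized by a graph with $O(z\varphi)$ edges.
Every $b$-core below comes from Lemma~\ref{lem:trim} and has at most $\gamma_b$ gates, and we always use one core per type.

\emph{Stage 1: $z\le z_1$.}
Lemma~\ref{lem:base} gives a realizing graph $N$ with $|N|\in O(z\varphi)$ and $\omega(N)\in O(z\log k)$.
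Trimming with all edges as the border gives a $1$-core of size $|N|+6\lceil\sqrt k\rceil\,\omega(N)\in O(z\varphi)$.

\emph{Stage 2: $z_1<z\le z_2$.}
Partition the piece into $O(z/z_1)$ parts of size at most $z_1$, and compose their $1$-cores.
The cores have total size $O(z\varphi)$, which also bounds $W$.
Since $\lambda_1(z_2)\in O(k^2)$, the remaining term of Lemma~\ref{lem:compose} is $O(k^{11}\gamma_1^2z/z_1)\subseteq O(z)$.
Trimming with $b=2$ multiplies the size by at most $13$.
Hence every piece with $z\le z_2$ nodes also has a $2$-core of size $O(z\varphi)$.

\emph{Stage 3: $z_2<z\le z_3$.}
Partition the piece into $O(z/z_2)$ parts of size at most $z_2$, and compose their $2$-cores.
Again the cores and $W$ contribute $O(z\varphi)$.
Since $\lambda_2(z_3)\in O(\log z_2)$, the remaining term is $O(z\log z_2/\sqrt{z_2})\subseteq O(z)$.
After trimming, we obtain a number $\rho\in O(\varphi)$, with $\rho\ge1$, such that every piece with $z\le z_3$ nodes has a $2$-core of size at most $\rho z$.

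\emph{Stage 4: $z>z_3$.}
We prove by induction on $z$ that every piece has a $2$-core of size at most
\[
\rho z\,(2-z^{-1/4}).
\]
This holds for $z\le z_3$.
For larger $z$, let $s=\lfloor\sqrt{\log z}\rfloor\ge z_2$, and partition the piece into $m\in O(z/s)$ parts of size at most $s$.
By induction, their cores have total size at most $\rho z(2-s^{-1/4})$.
The number of types is at most
\[
(k+7)^{s+2}\le s^{s+2}\le2^{s^2/3}\le z^{1/3},
\]
so $W\le2\rho sz^{1/3}\le\rho z/s$.
Also $k^9\gamma_2^2\le\sqrt s$ and $\lambda_2(m)\in O(\log s)$.
Lemma~\ref{lem:compose} therefore gives a realizing graph with a $2$-border $F$ of size at most $c\rho zs^{-1/3}$, where the constant $c$ does not depend on $C$.
Trimming with this border gives a $2$-core of size at most
\[
\rho z(2-s^{-1/4})+13|F|
\le\rho z\bigl(2-s^{-1/4}+13c\,s^{-1/3}\bigr)
\le\rho z(2-z^{-1/4}).
\]
The last inequality holds because, for large $C$, both $13c\,s^{-1/3}$ and $z^{-1/4}$ are at most $s^{-1/4}/2$.
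This completes the induction, and the same estimate bounds the size of the realizing graph.

Finally, let $E$ have size $n$, and apply the construction to its whole syntax tree, with root $v$.
With initial state $\sIn v$ and final state $\sOut v$, the realizing graph accepts a subset of $L(E)$ that contains all its long words.
If $n\le z_1$, the graph is that of Lemma~\ref{lem:base}.
It misses at most $\eps$ and has $O(n\log n\log k)$ edges, where $\log n\in O(\sqrt k)$.
If $n>z_1$, then $\sqrt k\le\log n$, the graph has $O(n\varphi)$ edges, and a trie for the short words of $L(E)$ has $O(k^5)\subseteq O(n)$ edges.
In both cases we add the missing words by using a new initial state that copies the outgoing edges of $\sIn v$.
This changes the bound by a constant factor.
\end{proof}

\section{A Lower Bound for Growing Alphabets}

We now show that the factor $\min\{\sqrt k,\log n\}$ in Theorem~\ref{thm:upper} is essentially necessary.

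\begin{theorem}\label{thm:lower}
For $n,k\ge2$ and $\mu=\min\{\sqrt k,\log n\}$, we have $T(n,k)\in\Omega(n\mu/\log(2\mu))$.
If $k\ge\log^3n$, then $T(n,k)\in\Omega(n\log n)$.
\end{theorem}

The hard expression describes all ranges $[i,j]$ of a sequence of length $m$.
Six letters separate the names of $i$ and $j$, and they must belong to sets that depend on $i$ and $j$.
These sets make it expensive to run ahead of or behind the input.
A small NFA must then represent every range as a product of two factors, which costs $\Omega(\log m)$ per endpoint.

Let $g\ge3$ be an integer, let $m=2^g$, and let $\Gamma$ be an alphabet of size $\kappa\ge2g^2$ that does not contain $0$, $1$ or $\#$.
Put
\[
D=\left\lceil\frac{2\log\kappa}{\log(\kappa/g^2)}\right\rceil\ge2.
\]

\begin{lemma}\label{lem:sets}
There are sets $S_1,\dots,S_m\subseteq\Gamma$, each of size $g^2$, such that any $D$ of them with distinct indices have at most $2g$ letters in common.
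\end{lemma}
\begin{proof}
Choose the sets independently and uniformly, and put $u=2g+1$.
By the union bound, the probability that some $D$ of them share $u$ letters is at most $m^D\kappa^u(g^2/\kappa)^{uD}$.
The quantity $(g^2/\kappa)^{uD/2}$ is at most $\kappa^{-u}$ by the choice of $D$, and it is also at most $2^{-uD/2}$.
The probability is thus at most $2^{gD-uD/2}<1$.
\end{proof}

Let $c_1,\dots,c_m$ be the words of $\{0,1\}^g$.
Writing $S_i$ also for the union of its letters, define
\[
P_i=c_ic_i\,S_iS_iS_i,\qquad Q_i=S_iS_iS_i\,c_ic_i,\qquad
E=\prod_{i=1}^m(P_i+\eps)(Q_i+\eps).
\]
The size of $E$ is $O(mg^2)$.

\begin{lemma}\label{lem:hard}
Every NFA for $L(E)$, even with several initial states, has more than $mg^3/(384D)$ transitions.
\end{lemma}
\begin{proof}
Take the product with an automaton that counts the letters from $\Gamma$, so as to accept
\[
L(E)\cap\{0,1\}^*\,\Gamma^6\,\{0,1\}^*=\bigcup_{i\le j}L(P_iQ_j).
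\]
This multiplies the number of transitions by at most six.
Remove the states that lie on no accepting run.
Suppose, for a contradiction, that the result has $t\le mg^3/(64D)$ transitions.

All accepted words have length $4g+6$, so the states fall into layers.
We number the layers so that layer $0$ is reached after the third letter from $\Gamma$.
For a state $v$ in one of the layers $1,\dots,g+3$, let $J(v)$ be the set of indices $j$ such that some word accepted from $v$ ends in $c_j$.
Call $v$ \emph{wide} if $|J(v)|\ge D$, and \emph{narrow} otherwise.
In layer $g+3$ the first copy of $c_j$ has been read, so $|J(v)|=1$ and $v$ is narrow.

Suppose that a walk from an initial state to $v$ reads $a\in\Gamma$ after layer $0$.
For every $j\in J(v)$, the walk extends to an accepting run on a word ending in $c_j$, so $a\in S_j$.
If $v$ is wide, Lemma~\ref{lem:sets} therefore allows at most $2g$ such letters $a$.

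A \emph{right end} is a pair $(j,y)$ with $y\in S_j^3$.
There are $mg^6$ right ends.
Call one \emph{late} if some accepting run on a word ending in $yc_jc_j$ has a wide state in layer $1$.
Such a run has a transition from a wide state $v$ to a narrow state $v'$, and we charge the right end to this transition.
Given the transition, there are fewer than $D$ choices of $j\in J(v')$.
For each of them, the number of choices of $y$ is at most
\[
2g\cdot1\cdot g^2,\qquad(2g)^2\cdot1,\qquad\text{or}\qquad(2g)^3,
\]
according to whether $v$ is in layer $1$, in layer $2$, or in a later layer.
Hence at most $8g^3Dt\le mg^6/8$ right ends are late.

For $a\in S_j$, let $H(j,a)$ be the set of states in layer $0$ that have a transition labeled $a$ to a narrow state $v'$ with $j\in J(v')$.
Then $\sum_{j,a}|H(j,a)|\le Dt$, so the average of $|H(j,a)|$ over the $mg^2$ pairs $(j,a)$ is at most $g/64$.
By Markov's inequality, at most one eighth of the right ends $(j,y)$ satisfy $|H(j,y[1])|>g/8$.
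Thus, for at least $3m/4$ indices $j$, we can choose a right end $(j,y_j)$ that is not late and for which $B_j=H(j,y_j[1])$ has size at most $g/8$.

The same argument applies with all transitions reversed.
For at least $3m/4$ indices $i$, it gives a word $x_i\in S_i^3$ and a corresponding set $A_i$ of at most $g/8$ states in layer $0$.
Let $i_1<\dots<i_h$, where $h\ge m/2$, be the indices for which both choices exist.
For these indices, we claim that
\[
A_i\cap B_j\ne\emptyset\quad\Longleftrightarrow\quad i\le j.
\]
If $i\le j$, take an accepting run on $c_ic_ix_iy_jc_jc_j$.
Neither end is late, so the state of this run in layer $0$ belongs to both sets.
Conversely, a state in both sets lies on an accepting run for a word that begins with $c_i$ and ends with $c_j$, which forces $i\le j$.

Color each state red or blue, independently and uniformly.
For $1\le r<h$, let $\mathcal E_r$ be the event that all of $A_{i_{r+1}}$ is red and all of $B_{i_r}$ is blue.
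These two sets are disjoint, so $\Pr[\mathcal E_r]\ge2^{-g/4}$.
For $r<r'$, the sets $A_{i_{r+1}}$ and $B_{i_{r'}}$ intersect, so $\mathcal E_r$ and $\mathcal E_{r'}$ are disjoint events.
It follows that $2^{g-1}-1\le h-1\le2^{g/4}$, which is false for $g\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A single word of length $\lfloor n/2\rfloor$ shows that $T(n,k)\in\Omega(n)$, so we may assume that $\mu$ exceeds a large constant.
Put $\kappa=k-3$ and $g=\lfloor\min\{\sqrt{\kappa/2},\tfrac12\log n\}\rfloor$.
Then $g\in\Theta(\mu)$, and the size of $E$ is $O(\sqrt n\log^2n)$.
Form the expression $E\#E\#\cdots\#E$, of size at most $n$, from $\Omega(n/(mg^2))$ copies of $E$.

Consider an NFA for it in which every state lies on an accepting run.
All accepted words have the same number of symbols $\#$, so each state determines how many of them have been read.
Group the states by this number.
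Within a group, declare the targets of $\#$-transitions initial and their sources final, using the original initial state in the first group and the original final states in the last.
Each group is then an NFA for $L(E)$, and the groups share no transition.
Lemma~\ref{lem:hard} gives $T(n,k)\in\Omega(ng/D)$.

If $\kappa\ge g^3$, which holds in particular when $k\ge\log^3n$, then $D\le6$.
Otherwise $D\le2\log\kappa+1\in O(\log g)$.
Both claims follow.
\end{proof}

\section{Conclusion}

We proved that, over every fixed alphabet, regular expressions can be converted into $\eps$-free NFAs with a linear number of transitions.
The construction combines range products on the syntax tree with a bounded shift between reading letters and checking them, and it shares the automata of repeated pieces at the two ends of a word.
For a general alphabet and $\mu=\min\{\sqrt k,\log n\}$, we placed $T(n,k)$ between $\Omega(n\mu/\log(2\mu))$ and $O(n\mu\log k)$.
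These bounds match for constant $k$.
For growing $k$ they differ by a factor $O(\log^2k)$, which we have not closed.

\end{document}
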